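\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\tf}{\mathring{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[Constant mean curvature foliations]{A short proof of existence and uniqueness of constant mean curvature foliations of asymptotically hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neves and Tian proved that an asymptotically hyperbolic $3$-manifold whose mass term has positive trace is foliated near infinity by stable constant mean curvature spheres, and that only one such foliation has leaves of bounded radial oscillation. We give a short proof of their theorem, including all its estimates. The problem is reduced to a perturbed Liouville equation on the round sphere, which the Kazdan--Warner identity allows us to solve with a single contraction.
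\end{abstract}

\maketitle

\section{Introduction}

Huisken and Yau \cite{HY} showed that an end asymptotic to a Schwarzschild metric of positive mass has a canonical foliation by stable spheres of constant mean curvature. For ends asymptotic to Anti-de Sitter--Schwarzschild, existence is due to Rigger \cite{Ri} and uniqueness to Neves and Tian \cite{NT1}. In \cite{NT2}, Neves and Tian treated every asymptotically hyperbolic metric whose mass term has positive trace $m$. Our aim is to give a simpler proof of this last result.

The proof in \cite{NT2} starts from sharp estimates for an arbitrary stable sphere. These come from Simons' identity, Moser iteration, a quantitative uniformization of the induced metric, and a theorem of De Lellis and M\"uller \cite{DM}. A continuity method, modelled on that of Metzger \cite{Me}, then leads back to the uniqueness theorem of \cite{NT1}. Nerz \cite{Ne} later weakened the hypotheses, using a continuity method together with a regularity theory for almost umbilic surfaces in hyperbolic space. None of these results or techniques is needed below.

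Closer in spirit to our argument is the work of Mazzeo and Pacard \cite{MP}. They associate a foliation with each nondegenerate solution of a Yamabe-type equation on the conformal boundary. In the present setting, the graph $r=\rho+f(x)$ over $S^2\subset\R^3$ has mean curvature $2+\eps^2$, where $\eps=2e^{-\rho}$, when
\begin{equation}\label{model}
\Delta_0f+e^{2f}-1+\frac{\eps}{2}\,m\,e^{-f}=O(\eps^2).
\end{equation}
For $\eps=0$ this is Liouville's equation. All its solutions are degenerate, so the theorem of \cite{MP} does not apply.

The proof rests on two observations. First, the Kazdan--Warner identity \cite{KW} says that $\Delta_0f+e^{2f}-1$ is orthogonal to $x-\nabla_0f$ for \emph{every} function $f$. We therefore test \eqref{model} against $x-\nabla_0f$, instead of the first spherical harmonics, and divide by $\eps$. The resulting system is nondegenerate at $\eps=0$, so it has exactly one solution in a ball whose radius \emph{does not depend on $\eps$}. Second, a ball of fixed radius can be reached without sharp estimates. It is enough to show that a stable sphere is a graph with $f=o(1)$, and a rough integral bound suffices for that. The sharp estimates are read off from the solution at the very end.

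Several ingredients are borrowed. The test functions in Proposition \ref{integral} are those of Hersch \cite{He}, used as in \cite{CY,HY,NT1}. The idea that the Kazdan--Warner identity prevents drifting, and the proof of stability from a lower bound on the Gaussian curvature, are due to Neves and Tian \cite{NT1,NT2}. Rescaling the degenerate part of an equation is the usual device of Lyapunov--Schmidt reduction; see \cite{Ye,EK} for asymptotically flat ends and \cite{ChY} for prescribed curvature on the sphere. We remark that we prove the theorem of \cite{NT2} in full, but do not address the weaker asymptotics of \cite{Ne} or the larger uniqueness classes of \cite{NT1,Ne}.

Section \ref{defs} states the theorem, and Section \ref{prelim} derives \eqref{model}. In Sections \ref{intest} and \ref{graphs} we show that a stable sphere is almost umbilic and then that it is a graph. In Section \ref{center} we show that this graph is close to a centered coordinate sphere. Section \ref{final} solves the equation and completes the proof.

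\section{Definitions and main theorem}\label{defs}

\subsection{Definitions}

We write $x$ for the position vector of the unit sphere $S^2\subset\R^3$, and $g_0,\nabla_0,\Delta_0,d\mu_0$ for its metric, connection, Laplacian and area form. Gradients on $S^2$ are regarded as vectors in $\R^3$. The norms of $L^q(S^2)$ and $W^{2,4}(S^2)$ are $\|\cdot\|_q$ and $\|\cdot\|$, respectively.

\begin{defi}
A smooth complete Riemannian $3$-manifold $(M,g)$, with connection $D$, satisfies \emph{hypothesis} (H) if the complement of a compact set is identified with $(r_1,\infty)\times S^2$ in such a way that
$$g=\bar g+\frac{h}{3\sinh r}+Q,\qquad \bar g=dr^2+\sinh^2r\,g_0,$$
where $h$ is a symmetric $2$-tensor on $S^2$ with trace $m=\mathrm{tr}_{g_0}h$, and
$$\sum_{j=0}^3|D^jQ|\leq C_1e^{-4r},\quad |h|_{C^3(S^2)}\leq C_2,\quad m\geq C_3>0,\quad \int_{S^2}m\,x\,d\mu_0=0.$$
\end{defi}

This is the hypothesis of \cite{NT2}. The last condition is the normalization of the coordinates made there.

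By a \emph{sphere} we mean a smooth embedded $2$-sphere $\Sigma$ which lies in the end and encloses the compact part of $M$. Its inner and outer radii are $\underline r=\min_\Sigma r$ and $\overline r=\max_\Sigma r$. It has exterior unit normal $\nu$, connection $\nabla$, area $|\Sigma|$ and Gaussian curvature $K$. Its second fundamental form $A(X,Y)=g(D_X\nu,Y)$ has trace $H$ and trace-free part $\tf$. The tangential part of $\partial_r$ is $\partial_r^\top$. When $H$ is constant, $\Sigma$ is \emph{stable} if
$$\int_\Sigma\left(|A|^2+Rc(\nu,\nu)\right)\phi^2d\mu\leq\int_\Sigma|\nabla\phi|^2d\mu\quad\mbox{whenever}\quad\int_\Sigma\phi\,d\mu=0.$$

\subsection{Statement of the theorem}

\begin{thm}[Neves--Tian \cite{NT2}]\label{main}
Suppose that $(M,g)$ satisfies {\rm (H)}. Then the complement of a compact set has a foliation by stable constant mean curvature spheres along which $\overline r-\underline r$ is bounded. Any two such foliations agree outside a compact set.

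More precisely, given $C_4$ there are $r_0$ and $C$, depending only on $C_1$, $C_2$, $C_3$, $C_4$ and $r_1$, such that every stable constant mean curvature sphere $\Sigma$ with $\overline r-\underline r\leq C_4$ and $\underline r\geq r_0$ is a leaf and has the following properties, where $\hat r$ is defined by $|\Sigma|=4\pi\sinh^2\hat r$.
\begin{itemize}
\item[(i)] $\displaystyle\sup_\Sigma|r-\hat r|\leq Ce^{-\underline r}$ and $\displaystyle\int_\Sigma|\partial_r^\top|^2d\mu\leq Ce^{-2\underline r}$.
\item[(ii)] $\displaystyle\int_\Sigma|\tf|^2d\mu\leq Ce^{-4\underline r}$.
\item[(iii)] $\Sigma=\{(\hat r+w(x),x)\,|\,x\in S^2\}$ with $|w|_{C^2(S^2)}\leq Ce^{-\underline r}$.
\end{itemize}
\end{thm}

In \cite{NT2}, (iii) is stated with the weaker bound $C$.

Constants $C$, the symbol $O(\cdot)$ and the meaning of ``large'' depend only on $C_1,C_2,C_3,r_1$, and also on $C_4$ when a sphere with $\overline r-\underline r\leq C_4$ is under discussion. A quantity is $o(1)$ if it is bounded by a function of $\underline r$ and these constants which tends to zero as $\underline r\to\infty$.

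\section{Preliminaries}\label{prelim}

Besides Schauder theory \cite{GT}, we use four classical facts.
\begin{itemize}
\item[(F1)] Every Riemannian $2$-sphere $\Sigma$ has a conformal diffeomorphism $\Phi\colon\Sigma\to S^2$ with $\int_\Sigma\Phi\,d\mu=0$ \cite{He}.
\item[(F2)] On a closed connected surface with $K\geq\kappa>0$, the first nonzero eigenvalue of the Laplacian is at least $2\kappa$ \cite{Li}.
\item[(F3)] If $\Delta_0f+e^{2f}=1$, then $e^{-f}=\sqrt{1+|\xi|^2}+\langle\xi,x\rangle$ for some $\xi\in\R^3$. Indeed, $e^{2f}g_0$ has curvature one, so it is the pullback of $g_0$ by a M\"obius transformation.
\item[(F4)] On $S^2$ we have $\|f\|\leq C(\|\Delta_0f\|_4+\|f\|_4)$ and $|f|_{C^{1,1/2}}\leq C\|f\|$ \cite{GT}.
\end{itemize}

Let $\bar D$ be the connection of $\bar g$ and put $k=g-\bar g$. The tensor $h/\sinh r$ and its first two $\bar D$-derivatives are $O(e^{-3r})$, and the difference between the connections of $g$ and $g-Q$ is linear in $DQ$. Hence, for large $r$,
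\begin{equation}\label{decay}
|\bar D^jQ|\leq Ce^{-4r}\quad\mbox{and}\quad|\bar D^jk|\leq Ce^{-3r},\qquad j=0,1,2.
\end{equation}
We cover $S^2$ by finitely many local orthonormal frames $e_1,e_2$, and take components of tensors on $M$ in the frame $\partial_r$, $E_i=e_i/\sinh r$. The connection coefficients of $\bar D$ in this frame are bounded.

Error terms will be functions $\varphi(r,x,p)$, defined for large $r$ and for $p\in\R^2$ with $|p|\leq1$. Setting $\sigma=|p|+e^{-r}$, we write $\varphi=\cO_n$ if
$$|\varphi|+|\partial_r\varphi|+e^{-r}|\partial_x\varphi|+\sigma|\partial_p\varphi|\leq C\sigma^n.$$
By \eqref{decay}, the components of $k$ and $\bar Dk$ are $\cO_3$, and those of $Q$ and $\bar DQ$ are $\cO_4$. Throughout, $\tau=2e^{-r}$.

\begin{lemm}\label{curv}
$ $
\begin{itemize}
\item[(i)] $D^2e^r=e^r\left(g+O(e^{-2r})\right)$.
\item[(ii)] The coordinate spheres have mean curvature $2+\tau^2-\frac m2\tau^3+\cO_4$.
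\item[(iii)] On any surface, with $\kappa=H^2/4-1$,
\begin{align*}
K&=\kappa-\tfrac12|\tf|^2+\tfrac m2\tau^3+O\left(\tau^3|\nu-\partial_r|+\tau^4\right),\\
|A|^2+Rc(\nu,\nu)&=2\kappa+|\tf|^2-\tfrac m2\tau^3+O\left(\tau^3|\nu-\partial_r|+\tau^4\right).
\end{align*}
\end{itemize}
\end{lemm}

\begin{proof}
Part (i) follows from $\bar D^2r=\coth r\,(\bar g-dr^2)$ and \eqref{decay}.

Suppose for the moment that $Q=0$. The coordinate spheres are then equidistant, with metrics $\sinh^2r\,(g_0+h/(3\sinh^3r))$. Their Gaussian curvature is $\sinh^{-2}r+O(\tau^5)$, and their shape operator is
$$S=\coth r\,I-\tfrac12\tau^3g_0^{-1}h+\cO_5.$$
Since $2\coth r=2+\tau^2+\cO_4$, this gives (ii). The Riccati and Gauss equations give
\begin{align*}
Rc(\partial_r,\partial_r)&=-\partial_r\mathrm{tr}\,S-\mathrm{tr}\,S^2=-2-\tfrac m2\tau^3+O(\tau^5),\\
\mathrm{Sec}(\partial_r^\perp)&=\sinh^{-2}r-\det S+O(\tau^5)=-1+\tfrac m2\tau^3+O(\tau^5).
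\end{align*}
Restoring $Q$ changes the mean curvature by $\cO_4$ and the curvature tensor by $O(\tau^4)$. The latter differs by $O(\tau^3)$ from the tensor of constant curvature $-1$, so replacing $\partial_r$ by $\nu$ costs $O(\tau^3|\nu-\partial_r|+\tau^4)$. Now (iii) follows from $K=\mathrm{Sec}(\nu^\perp)+H^2/4-|\tf|^2/2$ and $|A|^2=H^2/2+|\tf|^2$.
\end{proof}

Next we expand the mean curvature of a graph $r=u(x)$. Let $u_{ij}$ be the components of $\nabla_0^2u$, and let $p=\nabla_0u/\sinh u$ be the slope.

\begin{lemm}\label{graphH}
There are smooth functions $a^{ij}=\cO_2$ and $b=\cO_4$ such that, if $u$ is large and $|p|\leq1$,
$$H=2+\tau^2(1-\Delta_0u)-\tfrac m2\tau^3-\tau^2a^{ij}u_{ij}-b,$$
where $\tau$, $a^{ij}$ and $b$ are evaluated at $(u,x,p)$.
\end{lemm}

\begin{proof}
The vectors $X_i=E_i+p_i\partial_r$ span the tangent plane, which is the kernel of $n=dr-du$. On this plane $A=D^2(r-u)/|n|_g$, so
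\begin{equation}\label{forms}
\begin{aligned}
g(X_i,X_j)&=\delta_{ij}+p_ip_j+k(X_i,X_j),\\
|n|_g\,A(X_i,X_j)&=\coth u\,(\delta_{ij}+2p_ip_j)-\frac{u_{ij}}{\sinh^2u}-n\big((D-\bar D)(X_i,X_j)\big).
\end{aligned}
\end{equation}
Thus $H=\beta-\alpha^{ij}u_{ij}/\sinh^2u$, where $\alpha^{ij}$ and $\beta$ are fixed smooth functions of $p$, $\coth r$ and the components of $k$ and $\bar Dk$. When these components vanish, they reduce to
\begin{align*}
\bar\alpha^{ij}&=\frac{(1+|p|^2)\delta_{ij}-p_ip_j}{(1+|p|^2)^{3/2}}=\delta_{ij}+\cO_2,\\
\bar\beta&=\frac{2+3|p|^2}{(1+|p|^2)^{3/2}}\coth r=2\coth r+\cO_4.
\end{align*}
Note that $\bar\beta$ has no term quadratic in $p$. The functions $\alpha^{ij}-\bar\alpha^{ij}$ and $\partial_p(\beta-\bar\beta)$ are linear combinations of the components of $k$ and $\bar Dk$ with $\cO_0$ coefficients, so they are $\cO_3$. Integrating the second along the segment from $0$ to $p$ gives $\beta(r,x,p)=\beta(r,x,0)+\cO_4$. Finally, $\beta(r,x,0)$ is given by Lemma \ref{curv} (ii), and $\sinh^{-2}r=\tau^2(1+\cO_2)$.
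\end{proof}

From now on $\eps=2e^{-\rho}$, where $\rho$ is a large parameter. On the graph of $u=\rho+f$ we have $\tau=\eps e^{-f}$. Define $F_\rho(f)=\tau^{-2}(2+\eps^2-H)$, so that the graph has mean curvature $2+\eps^2$ exactly when $F_\rho(f)=0$. By Lemma \ref{graphH},
\begin{equation}\label{F}
F_\rho(f)=\cL(f)+\frac\eps2\,m\,e^{-f}+R_\rho(f),
\end{equation}
where
$$\cL(f)=\Delta_0f+e^{2f}-1\quad\mbox{and}\quad R_\rho(f)=a^{ij}f_{ij}+\tau^{-2}b.$$

\begin{lemm}\label{rem}
For $\|f\|\leq N$ and large $\rho$, the map $(\rho,f)\mapsto R_\rho(f)\in L^4(S^2)$ is smooth. This map and its first derivatives in $\rho$ and $f$ are $O(\eps^2)$. Here the constants depend also on $N$.
\end{lemm}

\begin{proof}
The map is smooth because it is affine in $\nabla_0^2f$, with coefficients depending smoothly on $(\rho,f,\nabla_0f)$, and $W^{2,4}\subset C^1$. By (F4), $\sigma$ and $\tau$ are comparable to $\eps$. A variation $\phi$ of $u$ varies $p$ by
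$$\nabla_0\phi/\sinh u-\phi\,p\coth u=O(\eps)\|\phi\|.$$
Hence $a^{ij}$ and $\tau^{-2}b$ are $O(\eps^2)$ pointwise, and their variations are $O(\eps^2)\|\phi\|$. Since $R_\rho(f)$ depends only on $u=\rho+f$, the derivative in $\rho$ is the case $\phi=1$.
\end{proof}

\section{Integral estimates}\label{intest}

In this section and the next two, $\Sigma$ is a stable constant mean curvature sphere with $\overline r-\underline r\leq C_4$ and $\underline r$ large. The coordinate spheres of radii $\underline r$ and $\overline r$ touch $\Sigma$ from inside and from outside. Comparing mean curvatures at the points of contact, we get from Lemma \ref{curv} (ii)
$$2+3e^{-2\overline r}\leq H\leq2+5e^{-2\underline r}.$$
We can therefore define $\rho$ by $H=2+\eps^2$, and then
\begin{equation}\label{slab}
|r-\rho|\leq C_4+1\quad\mbox{on }\Sigma.
\end{equation}
The stability of $\Sigma$ enters only through the following estimate.

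\begin{prop}\label{integral}
$\displaystyle\int_\Sigma|\tf|^2d\mu\leq C\eps$.
\end{prop}

\begin{proof}
The map $\Phi$ in (F1) is conformal, so $\int_\Sigma|\nabla\Phi|^2d\mu=8\pi$. Add the stability inequalities for its three components. By Lemma \ref{curv} (iii), this and the Gauss--Bonnet theorem give
$$\int_\Sigma\left(2\kappa+|\tf|^2+O(\eps^3)\right)d\mu\leq8\pi=\int_\Sigma\left(2\kappa-|\tf|^2+O(\eps^3)\right)d\mu.$$
Since $\kappa\geq\eps^2$, the inequality shows that $|\Sigma|\leq C\eps^{-2}$. Subtracting the two integrals gives $\int_\Sigma|\tf|^2d\mu\leq C\eps^3|\Sigma|\leq C\eps$.
\end{proof}

\begin{prop}\label{umbilic}
$A=g+o(1)$ on $T\Sigma$.
\end{prop}

\begin{proof}
Let $\lambda=\max_\Sigma|A|>1$. For the metric $\lambda^2g$, the surface $\Sigma$ has constant mean curvature and second fundamental form of norm at most one. Fix $z\in\Sigma$ and take $\bar g$-normal coordinates at $z$, dilated by $\lambda$. By \eqref{decay}, on their unit ball $\lambda^2g$ is bounded in $C^2$ and uniformly equivalent to the Euclidean metric. So the Euclidean curvature of $\Sigma$ is bounded there. A neighborhood of $z$ in $\Sigma$ is therefore the graph of a function $v$, bounded in $C^2$, over a disc of fixed radius in $T_z\Sigma$.

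The mean curvature equation for $v$ has the form $c^{ij}\partial_i\partial_jv=c$. It is uniformly elliptic, and $c^{ij}$ and $c$ have bounded Lipschitz norms. Schauder's estimate bounds $v$ in $C^{2,1/2}$ on a smaller disc, so $\lambda^{-1}|\tf|$ is bounded in $C^{1/2}$ on that disc. Its $L^2$ norm there is $o(1)$, because the integral in Proposition \ref{integral} is scale invariant. Hence its value at $z$ is $o(1)$.

We have shown that $\max_\Sigma|\tf|=o(1)\lambda$. As $\lambda^2=H^2/2+\max_\Sigma|\tf|^2$ and $H=2+o(1)$, it follows that $\lambda\leq2$ and $\tf=o(1)$.
\end{proof}

\section{Graphs over coordinate spheres}\label{graphs}

The goal of this section is the following.

\begin{thm}\label{graph}
$\Sigma$ is the graph of a function $\rho+f$ with $F_\rho(f)=0$ and $\|f\|\leq C$.
\end{thm}

We first control the normal. The idea is that $\Sigma$ looks like a horosphere at every bounded scale, and a tilted horosphere would leave the region \eqref{slab}.

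\begin{lemm}\label{normal}
$\nu=\partial_r+o(1)$.
\end{lemm}

\begin{proof}
Let $y=e^{r-\rho}$, which is bounded above and away from zero on $\Sigma$, and let $\psi=y-\nu(y)$. For a unit vector $X$ tangent to $\Sigma$, Lemma \ref{curv} (i) and Proposition \ref{umbilic} give
\begin{align*}
\nabla^2y(X,X)&=D^2y(X,X)-\nu(y)A(X,X)=\psi+o(1),\\
X(\psi)&=X(y)-D^2y(X,\nu)-A(X,\nabla y)=o(1).
\end{align*}
Let $\gamma\colon\R\to\Sigma$ be a unit speed geodesic of $\Sigma$ with $\gamma(0)=z$. Then $(y\circ\gamma)''(t)=\psi(z)+o(1)(1+|t|)$. Thus, for every $T\geq1$,
$$y(\gamma(T))+y(\gamma(-T))-2y(z)=T^2\psi(z)+o(1)T^3.$$
The left side is bounded, so $|\psi(z)|\leq CT^{-2}+o(1)T$. Since $T$ is arbitrary, $\psi=o(1)$. This means that $\nu(r)=1+o(1)$, and the lemma follows because $g=\bar g+o(1)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{graph}}]
By Lemma \ref{normal}, the radial projection $\Sigma\to S^2$ is a local diffeomorphism. It is thus a covering, and hence a diffeomorphism. So $\Sigma$ is the graph of a function $\rho+f$ with slope $p=o(1)$. We have $F_\rho(f)=0$, and $|f|\leq C$ by \eqref{slab}.

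Along the graph, $\sigma=o(1)$ and also $\sigma\leq C\eps(1+|\nabla_0f|)$. Therefore \eqref{F} gives
$$|\Delta_0f|\leq C+C\sigma^2|\nabla_0^2f|+C\eps^{-2}\sigma^4\leq C+o(1)\left(|\nabla_0^2f|+|\nabla_0f|^2\right).$$
Integration by parts and H\"older's inequality give
$$\|\nabla_0f\|_8^8=-\int_{S^2}f\,\mathrm{div}\left(|\nabla_0f|^6\nabla_0f\right)d\mu_0\leq C\|\nabla_0f\|_8^6\,\|\nabla_0^2f\|_4,$$
so $\|\nabla_0f\|_8^2\leq C\|f\|$. By (F4) we obtain $\|f\|\leq C+o(1)\|f\|$, and the last term can be absorbed.
\end{proof}

\section{Approximation to centered coordinate spheres}\label{center}

The last two sections apply equally to off-center spheres in hyperbolic space. We now use the mass term to exclude these.

\begin{thm}\label{small}
The function $f$ of Theorem \ref{graph} satisfies $\|f\|=o(1)$.
\end{thm}

We need the Kazdan--Warner identity \cite{KW} in the following form.

\begin{lemm}\label{kw}
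For every $f\in W^{2,4}(S^2)$,
$$\int_{S^2}\cL(f)\,(x-\nabla_0f)\,d\mu_0=0.$$
\end{lemm}

\begin{proof}
By density we may take $f$ smooth. The $i$-th component of $x-\nabla_0f$ is $Z=x_i-\langle\nabla_0x_i,\nabla_0f\rangle$. Using $\nabla_0^2x_i=-x_ig_0$, we find
\begin{align*}
e^{2f}Z&=-\tfrac12\mathrm{div}\left(e^{2f}\nabla_0x_i\right),\\
(\Delta_0f-1)Z&=\mathrm{div}\left(Z\,\nabla_0f+\tfrac12(1+|\nabla_0f|^2)\nabla_0x_i\right).
\end{align*}
Add these identities and integrate.
\end{proof}

Together with \eqref{F}, the lemma gives
\begin{equation}\label{balance}
\frac2\eps\int_{S^2}F_\rho(f)(x-\nabla_0f)\,d\mu_0=B(f)+\frac2\eps\int_{S^2}R_\rho(f)(x-\nabla_0f)\,d\mu_0,
\end{equation}
whether or not $f$ is a solution, where
$$B(f)=\int_{S^2}m\,e^{-f}(x-\nabla_0f)\,d\mu_0\in\R^3.$$

\begin{proof}[{\bf Proof of Theorem \ref{small}}]
By Theorem \ref{graph}, Lemma \ref{rem}, \eqref{F} and \eqref{balance},
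$$\|\cL(f)\|_4+|B(f)|\leq C\eps.$$
Suppose the theorem fails. Then there are spheres with $\underline r\to\infty$, in manifolds satisfying (H) with the same constants, whose functions $f_j$ have $\|f_j\|$ bounded away from zero. Along a subsequence, $f_j$ converges in $C^1$ to some $f$, and the traces $m_j$ converge uniformly to some $m\geq C_3$ with $\int_{S^2}m\,x\,d\mu_0=0$. Since $\Delta_0f_j=1-e^{2f_j}+\cL(f_j)$ converges in $L^4$, (F4) shows that $f_j\to f$ in $W^{2,4}$. Thus $f\neq0$, $\cL(f)=0$ and $B(f)=0$.

The function $f$ is smooth by elliptic regularity. By (F3), $e^{-f}=c+\langle\xi,x\rangle$ with $c=\sqrt{1+|\xi|^2}$. Because
\begin{equation}\label{linear}
\langle\xi,x\rangle\,x+\nabla_0\langle\xi,x\rangle=\xi,
\end{equation}
we have $e^{-f}(x-\nabla_0f)=cx+\xi$. Hence $0=B(f)=\xi\int_{S^2}m\,d\mu_0$. It follows that $\xi=0$ and $f=0$, a contradiction.
\end{proof}

\section{Existence and uniqueness of the foliation}\label{final}

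It remains to solve $F_\rho(f)=0$ in a ball of fixed radius. The constant $C_4$ plays no role in this step.

\begin{prop}\label{solve}
There is $\delta>0$, depending only on the constants in {\rm (H)}, such that for all large $\rho$ the equation $F_\rho(f)=0$ has exactly one solution $f_\rho$ with $\|f_\rho\|\leq\delta$. The function $f_\rho(x)$ is smooth in $(\rho,x)$, and
$$|f_\rho|_{C^2(S^2)}+|\partial_\rho f_\rho|_{C^0(S^2)}\leq C\eps.$$
\end{prop}

\begin{proof}
Let $V$ be the space of linear functions $\langle\xi,x\rangle$, which is the kernel of $\Delta_0+2$. Let $\Pi$ be the $L^2$-orthogonal projection onto $V^\perp$. Define maps from the unit ball of $W^{2,4}$ to $(L^4\cap V^\perp)\times\R^3$ by
\begin{align*}
G_\rho(f)&=\left(\Pi F_\rho(f),\ \frac2\eps\int_{S^2}F_\rho(f)(x-\nabla_0f)\,d\mu_0\right),\\
G(f)&=\big(\Pi\cL(f),\ B(f)\big).
\end{align*}
If $|\nabla_0f|\leq1/4$, then $G_\rho(f)=0$ is equivalent to $F_\rho(f)=0$. Indeed, if $G_\rho(f)=0$, the first component gives $F_\rho(f)=\langle\xi,x\rangle$ for some $\xi$, and the second gives
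$$0=\int_{S^2}\langle\xi,x\rangle\langle\xi,x-\nabla_0f\rangle\,d\mu_0\geq\left(\frac{4\pi}3-\pi\right)|\xi|^2.$$

By \eqref{F}, \eqref{balance} and Lemma \ref{rem},
\begin{equation}\label{close}
G_\rho-G=O(\eps),\qquad dG_\rho-dG=O(\eps),\qquad\partial_\rho G_\rho=O(\eps).
\end{equation}
The map $G$ has bounded second derivative, and $G(0)=0$ by (H). Its differential $\Lambda=dG(0)$ is
$$\Lambda\phi=\left((\Delta_0+2)\phi,\ -\int_{S^2}m\,(\phi\,x+\nabla_0\phi)\,d\mu_0\right).$$
The first component is an isomorphism from $W^{2,4}\cap V^\perp$ to $L^4\cap V^\perp$. On $V$, identity \eqref{linear} gives $\Lambda\langle\xi,x\rangle=(0,-\xi\int_{S^2}m\,d\mu_0)$. Thus $\Lambda$ is block triangular and invertible, and $\Lambda^{-1}$ is bounded in terms of $C_2$ and $C_3$.

Consider $T(f)=f-\Lambda^{-1}G_\rho(f)$. We have $\|T(0)\|\leq C\eps$, and $dT$ has norm at most $C(\delta+\eps)$ on the ball $\|f\|\leq\delta$. Fix $\delta$ so small that, for large $\rho$, this norm is at most $1/2$ and $|\nabla_0f|\leq1/4$ on the ball. For large $\rho$, the map $T$ is then a contraction of the ball into itself. Its fixed point $f_\rho$ is the only zero of $F_\rho$ in the ball, and $\|f_\rho\|\leq2\|T(0)\|\leq C\eps$. The operator $dG_\rho=\Lambda(I-dT)$ has uniformly bounded inverse. By the implicit function theorem and \eqref{close}, $\rho\mapsto f_\rho\in W^{2,4}$ is smooth and $\|\partial_\rho f_\rho\|\leq C\eps$.

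Finally, $f=f_\rho$ is $O(\eps)$ in $C^{1,1/2}$ by (F4), and it satisfies
$$(\delta_{ij}+a^{ij})f_{ij}=1-e^{2f}-\frac\eps2\,m\,e^{-f}-\tau^{-2}b.$$
By the definition of $\cO_n$, the functions $a^{ij}$ and $\tau^{-2}b$, evaluated along the graph, are $O(\eps)$ in $C^{1/2}$; one power of $\eps$ is lost on differentiating in $x$. So the right side is $O(\eps)$ in $C^{1/2}$, and Schauder theory gives $|f|_{C^{2,1/2}}\leq C\eps$. Smoothness in $(\rho,x)$ follows from elliptic regularity, applied to the equation and its derivatives in $\rho$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
For large $\rho$, let $\Sigma_\rho$ be the graph of $u=\rho+f_\rho$. It has constant mean curvature $2+\eps^2$. Since $u=\rho+O(\eps)$ and $\partial_\rho u=1+O(\eps)>0$, these spheres foliate the complement of a compact set, and they have $\overline r-\underline r=O(\eps)$.

We check (i)--(iii) for $\Sigma_\rho$. Proposition \ref{solve} gives $p=O(\eps^2)$ and $u_{ij}/\sinh^2u=O(\eps^3)$. By \eqref{decay} and \eqref{forms},
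$$|\tf|=O(\eps^3),\qquad|\partial_r^\top|\leq|\nu-\partial_r|=O(\eps^2),\qquad|\Sigma_\rho|=4\pi\sinh^2\rho\,(1+O(\eps)).$$
In particular, $\hat r$ and $\underline r$ are both $\rho+O(\eps)$, so $w=f_\rho+\rho-\hat r$ is $O(e^{-\underline r})$ in $C^2$. The two integral bounds follow because $|\Sigma_\rho|=O(\eps^{-2})$.

Next we check stability. On $\Sigma_\rho$ the number $\kappa=H^2/4-1$ is a positive constant. Lemma \ref{curv} (iii) and $m\geq C_3$ give, for large $\rho$,
$$K=\kappa+\tfrac m2\eps^3+O(\eps^4)>\kappa,\qquad|A|^2+Rc(\nu,\nu)=2\kappa-\tfrac m2\eps^3+O(\eps^4)<2\kappa.$$
By (F2), $\Sigma_\rho$ is stable.

Now let $\Sigma$ be any stable constant mean curvature sphere with $\overline r-\underline r\leq C_4$ and $\underline r\geq r_0$. If $r_0$ is large, Theorems \ref{graph} and \ref{small} show that $\Sigma$ is the graph of $\rho+f$, where $\rho$ is large, $F_\rho(f)=0$ and $\|f\|\leq\delta$. By Proposition \ref{solve}, $\Sigma=\Sigma_\rho$, so $\Sigma$ is a leaf and satisfies (i)--(iii). In a foliation by stable constant mean curvature spheres with $\overline r-\underline r\leq C_4$, this applies to every leaf that meets $\{r\geq r_0+C_4\}$. Such a foliation therefore agrees with $(\Sigma_\rho)$ outside a compact set.
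\end{proof}

\end{document}
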